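# A DIRECT DERIVATION OF CONDITIONAL GIBBS STRUCTURES

Claude

*Autonomous unpublished manuscript*

We give a one-step proof of the formula of Lijoi, Prünster and Walker for the new clusters that an additional sample generates under a Gibbs-type prior. The proof uses only the definition of the prior and works for every parameter $\sigma<1$. The associated estimators follow at once. We also derive the characterization of quasi-conjugate Gibbs-type priors without Kerov's theorem and from a weaker hypothesis, and we identify an exceptional case that has to be added to it.

**1. Introduction.** Many prediction problems in genetics, ecology and Bayesian nonparametrics concern the way in which a growing sample splits into species. The classical model for this is the sampling formula of Ewens [4], which was given a second parameter by Pitman [13]. Both belong to the class of Gibbs-type partitions studied by Gnedin and Pitman [7]. See [15] for a general account.

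Suppose that $n$ observations have revealed $j$ species and that $m$ more are to be drawn. The main result of Lijoi, Prünster and Walker [11], their Proposition 1, gives the conditional law of the clusters formed by the species not yet seen, and shows that it depends on the data only through $n$ and $j$. It extends the formula of [10] for the number of new species, and it underlies both the estimators of [11] and later work such as [5].

We know of two proofs. The one in [11] is short, but has several stages. It first supposes that all repetitions of old species come before the new species. Their probability is written as a product of predictive probabilities, which the recursion for the Gibbs weights turns into a telescoping product. A second conditional probability accounts for the new clusters, and exchangeability then removes the restriction on the order. The other proof, indicated in [11] and carried out by Cerquetti ([2], Proposition 5), computes the joint law of the increments of all the old clusters. It then sums them out with multinomial coefficients and a multivariate Chu–Vandermonde formula.

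Our aim is to show that one observation is enough. Once the new clusters are fixed, all the partitions to be counted have the same number of blocks, so that the Gibbs weight is a common factor. The remaining labels can then be placed one at a time, and each placement contributes a total factor that does not depend on the earlier ones. The placement rule itself is not new: it is the rule of the Pólya urn and of the Chinese restaurant construction [15], and the recursion for the weights is derived from it in [7], Lemma 2. The simplification consists in applying it directly to the event of interest. This dispenses with predictive probabilities, the recursion, the reordering of the sample and any appeal to a summation formula.

Section 2 fixes the notation. Section 3 states the main result and its consequences, numbered as in [11]. The proofs are in the Appendix, where that of Proposition 1 can be read independently of everything else.

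**2. Gibbs-type partitions.** Write $[N]=\{1,\dots,N\}$ and $(x)_q=x(x+1)\cdots(x+q-1)$, with $(x)_0=1$. By a *family* we mean a finite collection $\pi$ of disjoint nonempty finite sets of integers, called blocks, and $|\pi|$ is the number of blocks. Fix $\sigma<1$ and set

$$w(\pi)=\prod_{B\in\pi}(1-\sigma)_{|B|-1},\qquad w(\varnothing)=1 .$$

Let $\Pi=(\Pi_N)_{N\ge1}$, where $\Pi_N$ is a random partition of $[N]$ and is the restriction of $\Pi_{N+1}$. Put $K_N=|\Pi_N|$, and let $\mathbf N_N$ list the block sizes of $\Pi_N$ in order of least elements.

DEFINITION 1 ([7]). The partition $\Pi$ is of *Gibbs type* if there are weights $V_{N,k}\ge0$ such that, for every $N$ and every partition $\pi$ of $[N]$,

$$\mathbb P(\Pi_N=\pi)=V_{N,|\pi|}\,w(\pi).\tag{1}$$

Such a partition is exchangeable. Adding a label to a block $B$ multiplies $w$ by $|B|-\sigma$, while opening a new block leaves $w$ unchanged. Summing over the positions of the label $N+1$ therefore gives

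$$V_{N,k}=(N-k\sigma)V_{N+1,k}+V_{N+1,k+1},\qquad 1\le k\le N.\tag{2}$$

We shall need (2) only for Corollary 2.

The basic example is the two-parameter Poisson–Dirichlet partition $\mathrm{PD}(\sigma,\theta)$ of [13], for which

$$V_{N,k}=\frac{\prod_{i=1}^{k-1}(\theta+i\sigma)}{(\theta+1)_{N-1}}.\tag{3}$$

Call a real number $\theta$ *admissible* if $\theta>-\sigma$ and, in case $\sigma<0$, $\theta$ is an integer multiple of $|\sigma|$. The partition with a single block is also of Gibbs type for every $\sigma$. So is the partition into singletons, which we denote by $\mathrm{PD}(\sigma,\infty)$.

**3. Conditional structures.** From now on $\Pi$ is of Gibbs type, $n,m\ge1$, and conditioning events are assumed to have positive probability. Let $\Gamma$ be the family of *new* blocks of $\Pi_{n+m}$, that is, those disjoint from $[n]$. Let $K_m^{(n)}$ be their number and $L_m^{(n)}$ the number of labels they cover. Renumbering these labels in increasing order turns $\Gamma$ into a partition $\Gamma^*$ of $[L_m^{(n)}]$.

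PROPOSITION 1. *Let $\alpha$ be a partition of $[n]$ with $j$ blocks. Let $0\le s\le m$, and let $\gamma$ be a partition of $[s]$ into $k$ blocks of sizes $s_1,\dots,s_k$. Then*

$$\mathbb P(\Gamma^*=\gamma\mid\Pi_n=\alpha)=\frac{V_{n+m,j+k}}{V_{n,j}}\binom ms(n-j\sigma)_{m-s}\prod_{i=1}^k(1-\sigma)_{s_i-1}.\tag{4}$$

*The same formula holds conditionally on $\{K_n=j,\mathbf N_n=(n_1,\dots,n_j)\}$ and conditionally on $\{K_n=j\}$. In particular, $K_n$ is sufficient for predicting the number of new blocks, the number of labels in them and their sizes.*

This is formula (9) of [11]. As clarified in [12], the expressions of that paper are probabilities of individual partitions; see also [3]. The law of the vector of new block sizes is obtained by multiplying (4) by a counting factor. The factor is $s!/(k!\,s_1!\cdots s_k!)$ if the blocks are listed in uniformly random order, and $\prod_{i=1}^k\binom{s_i+\cdots+s_k-1}{s_i-1}$ if they are listed in order of appearance.

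To state the marginal laws, define $S_{m,k}(a)$ by the polynomial identity in $x$

$$(a+x)_m=\sum_{k=0}^m S_{m,k}(a)\prod_{i=0}^{k-1}(x+i\sigma),\tag{5}$$

and put $S_{m,k}=S_{m,k}(0)$. Taking $x=\sigma t$ shows that, for $\sigma\ne0$, these are the quantities $\mathscr C(m,k;\sigma,-a)/\sigma^k$ and $\mathscr C(m,k;\sigma)/\sigma^k$ of [11].

COROLLARY 1. *For $0\le k\le s\le m$,*

$$\mathbb P(K_m^{(n)}=k,L_m^{(n)}=s\mid K_n=j)=\frac{V_{n+m,j+k}}{V_{n,j}}\binom ms(n-j\sigma)_{m-s}\,S_{s,k},\tag{6}$$

$$\mathbb P(L_m^{(n)}=s\mid K_n=j)=\binom ms(n-j\sigma)_{m-s}\sum_{i=0}^s\frac{V_{n+m,j+i}}{V_{n,j}}\,S_{s,i},\tag{7}$$

$$\mathbb P(K_m^{(n)}=k\mid K_n=j)=\frac{V_{n+m,j+k}}{V_{n,j}}\,S_{m,k}(n-j\sigma).\tag{8}$$

Formula (8) is due to [10]. The conditional laws and estimators (12)–(15) of [11] are ratios and means of (6)–(8). One of the means has a closed form.

PROPOSITION 2. *One has $\mathbb E(L_m^{(n)}\mid K_n=j)=mV_{n+1,j+1}/V_{n,j}$.*

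REMARK 1. The proof of Proposition 1 uses (1) only at $N=n$ and $N=n+m$. It therefore covers finite Gibbs partitions, negative $\sigma$ and vanishing weights with no separate discussion.

3.1. *The partition into new clusters.* Fixing the number of labels in new blocks brings back the product form (1).

PROPOSITION 3. *In the notation of Proposition 1, for $1\le s\le m$,*

$$\mathbb P(\Gamma^*=\gamma\mid L_m^{(n)}=s,\Pi_n=\alpha)=\frac{V_{n+m,j+k}}{\sum_{i=1}^sV_{n+m,j+i}\,S_{s,i}}\;w(\gamma).\tag{9}$$

*Here again $\{\Pi_n=\alpha\}$ may be replaced by either of the coarser events in Proposition 1. Thus, given $L_m^{(n)}=s$ and the first sample, $\Gamma^*$ is a finite Gibbs partition of $[s]$ with parameter $\sigma$.*

REMARK 2. The last assertion concerns each fixed $s$, since the laws (9) for different $s$ need not be consistent. Indeed, let $\sigma=0$, $m\ge3$ and $U_k=V_{n+m,j+k}$. Consistency between $s=2$ and $s=3$ would force $U_2^2=U_1U_3$, which fails for a mixture of two distinct Ewens partitions.

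Property (i) below is termed *quasi-conjugacy* in [11]. Related characterizations by deletion of classes can be found in [6, 14].

COROLLARY 2. *The following are equivalent:*

(i) *For every $j$ and $\gamma$, the probability (9) does not depend on $n$ and $m$.*

(ii) *For $j=1$ and $m=s=2$, the probability (9) does not depend on $n$.*

(iii) *For some $c\in[0,1]$ and some $\theta$ that is admissible or infinite, $\Pi$ is a $\mathrm{PD}(\sigma,\theta)$ partition with probability $c$ and has a single block with probability $1-c$.*

*If (iii) holds with $\theta$ finite, then (9) equals*

$$\frac{\prod_{i=0}^{k-1}(\theta+j\sigma+i\sigma)}{(\theta+j\sigma)_s}\;w(\gamma),\tag{10}$$

*which is the two-parameter law with $\theta$ replaced by $\theta+j\sigma$.*

Corollaries 2 and 2′ of [11] list only the two-parameter process. This describes the conditional law (9) correctly, provided $\theta=\infty$ is allowed. As a description of the prior, it also requires that $\Pi$ have a single block with probability zero. The argument in [11] controls the ratios $V_{N,k+1}/V_{N,k}$ for $k\ge2$ and then invokes Kerov's theorem on weights of the form $V_{N,k}=v_k/c_N$ ([9], Theorem 7.1; see also [7], Corollary 4). That theorem needs the ratio for $k=1$ as well, and (9) does not involve $V_{N,1}$.

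3.2. *Two examples.* For $\mathrm{PD}(\sigma,\theta)$, formula (3) gives

$$\frac{V_{n+m,j+k}}{V_{n,j}}=\frac{\prod_{i=0}^{k-1}(\theta+j\sigma+i\sigma)}{(\theta+n)_m}.$$

By (5), the law (7) then reduces to $\binom ms(n-j\sigma)_{m-s}(\theta+j\sigma)_s/(\theta+n)_m$, as found in [11].

For the exceptional case in Corollary 2, take $\sigma=0$ and mix $\mathrm{PD}(0,1)$ with the one-block partition in equal proportions. Then

$$V_{N,1}=\frac{N+1}{2\,N!},\qquad V_{N,k}=\frac1{2\,N!}\quad(2\le k\le N).$$

The probability (9) equals $w(\gamma)/s!$ for all $n$, $m$ and $j$. Yet $V_{N,2}/V_{N,1}=1/(N+1)$ depends on $N$, so the weights are not of the form (3).

3.3. *Species that are not seen again.* Let $A_1,\dots,A_j$ be the blocks of $\Pi_n$ in order of least elements. For $I\subseteq[j]$, let $M_I$ be the event that none of the labels $n+1,\dots,n+m$ joins a block $A_i$ with $i\notin I$.

PROPOSITION 4. *With $a_I=\sum_{i\in I}(n_i-\sigma)$,*

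$$\mathbb P(M_I\mid K_n=j,\mathbf N_n=(n_1,\dots,n_j))=\sum_{k=0}^m\frac{V_{n+m,j+k}}{V_{n,j}}\,S_{m,k}(a_I).\tag{11}$$

For $\mathrm{PD}(\sigma,\theta)$, identity (5) reduces (11) to $(\theta+j\sigma+a_I)_m/(\theta+n)_m$.

## APPENDIX

**A.1. Generalized Stirling numbers.** The coefficients in (5) are generalized Stirling numbers in the sense of [8]. Their interpretation as sums over weighted partitions is known; see [7, 15] for $a=0$ and [1] for the general case. We include a short proof. It is not needed for Proposition 1.

LEMMA A.1. *Let $s(\delta)$ be the number of labels covered by a family $\delta$. Then*

$$S_{m,k}(a)=\sum_\delta(a)_{m-s(\delta)}\,w(\delta),\tag{12}$$

*where $\delta$ ranges over the families of $k$ subsets of $[m]$. In particular, $S_{m,k}$ is the sum of $w$ over the partitions of $[m]$ into $k$ blocks.*

PROOF. Give a family $\delta$ of $k$ subsets of $[m]$, covering $s$ labels, the mass $(a)_{m-s}\,w(\delta)\prod_{i=0}^{k-1}(x+i\sigma)$. The label $m+1$ can be left out, put in an existing block or put in a new block. These options multiply the mass by $a+m-s$, by a total of $s-k\sigma$, and by $x+k\sigma$, respectively. The three factors add up to $a+x+m$, so by induction the total mass on $[m]$ is $(a+x)_m$. Comparing coefficients with (5) gives (12). For $a=0$, only the terms with $s(\delta)=m$ survive. $\square$

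**A.2. Proofs.**

PROOF OF PROPOSITION 1. There are $\binom ms$ families $\delta$ in $\{n+1,\dots,n+m\}$ that become $\gamma$ upon renumbering. Fix one. The event $\{\Pi_n=\alpha,\Gamma=\delta\}$ means that $\Pi_{n+m}=\beta\cup\delta$, where $\beta$ is obtained by placing the other $m-s$ labels in the blocks of $\alpha$. By (1), each such outcome has probability $V_{n+m,j+k}\,w(\beta)\,w(\gamma)$.

Place these labels one at a time. Putting a label in a block $B$ multiplies $w$ by $|B|-\sigma$. After $t$ placements the $j$ available factors add up to $n+t-j\sigma$, wherever the $t$ labels have gone. Hence

$$\sum_\beta w(\beta)=w(\alpha)\,(n-j\sigma)_{m-s}.$$

Multiplying by $\binom ms V_{n+m,j+k}\,w(\gamma)$ and dividing by $\mathbb P(\Pi_n=\alpha)=V_{n,j}\,w(\alpha)$ gives (4). The result depends on $\alpha$ only through $j$, so it is unchanged by averaging over any set of partitions $\alpha$ with $j$ blocks. $\square$

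PROOF OF COROLLARY 1. Sum (4) over the partitions of $[s]$ into $k$ blocks. By Lemma A.1 this gives (6). Summing (6) over $k$ gives (7), and summing it over $s$ gives (8) by (12). $\square$

PROOF OF PROPOSITION 2. We use exchangeability, as in [11]. Swapping the labels $n+1$ and $n+i$ preserves the law of $\Pi_{n+m}$ and does not alter $\Pi_n$. Each of the $m$ labels therefore lies in a new block with the same conditional probability as $n+1$. By (4) with $m=s=1$, this probability is $V_{n+1,j+1}/V_{n,j}$. $\square$

PROOF OF PROPOSITION 3. For fixed $s$, the right-hand side of (4) is proportional to $V_{n+m,j+k}\,w(\gamma)$, and Lemma A.1 supplies the normalizing constant. The restrictions of $\Gamma^*$ also have product form, because summing out the last label turns weights $U_k$ into $(s-1-k\sigma)U_k+U_{k+1}$. $\square$

PROOF OF COROLLARY 2. Clearly (i) implies (ii).

Assume (iii). The one-block component contributes only to the weights $V_{N,1}$, which do not occur in (9). We may therefore compute (9) under $\mathrm{PD}(\sigma,\theta)$. If $\theta=\infty$, all new blocks are singletons. Otherwise $V_{n+m,j+k}$ is the product of $\prod_{i=0}^{k-1}(\theta+j\sigma+i\sigma)$ and a factor free of $k$, and (5) with $a=0$ and $x=\theta+j\sigma$ turns (9) into (10). In both cases (i) holds.

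Now assume (ii). If $V_{3,2}=0$, then almost surely no three labels occupy exactly two blocks. Thus $\Pi$ has a single block or consists of singletons, which is (iii) with $\theta=\infty$. So let $V_{3,2}>0$, and define $\theta$ by $V_{3,3}=(\theta+2\sigma)V_{3,2}$. Note that $\theta\ge-2\sigma>-2$.

Take $j=1$, $m=s=2$ and $N=n+2$. By (1), the two possible values of $\Gamma^*$ have probabilities proportional to $(1-\sigma)V_{N,2}$ and $V_{N,3}$, and both weights vanish if the conditioning event is null. Hence (ii) gives $V_{N,3}=(\theta+2\sigma)V_{N,2}$ for all $N\ge3$. Substituting this in (2) yields the case $k=2$ of

$$V_{N,k}=(N+\theta)V_{N+1,k}\qquad\text{for all }N\ge k.\tag{13}$$

If (13) holds for some $k$, comparison with (2) gives $V_{N,k+1}=(\theta+k\sigma)V_{N,k}$ for all $N\ge k+1$, so (13) holds for $k+1$ too. By induction,

$$V_{N,k}=V_{2,2}\,\frac{\prod_{i=2}^{k-1}(\theta+i\sigma)}{(\theta+2)_{N-2}},\qquad 2\le k\le N,\tag{14}$$

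with $V_{2,2}=(\theta+2)V_{3,2}>0$.

Next we check that $\theta$ is admissible. The disjoint events $\{K_N=1,K_{N+1}=2\}$, $N\ge1$, have probabilities $V_{2,2}(1-\sigma)_{N-1}/(\theta+2)_{N-1}$. If $\theta\le-\sigma$, these are at least $V_{2,2}(1-\sigma)/(N-\sigma)$ and have infinite sum, which is impossible. Hence $\theta>-\sigma$. If $\sigma<0$, the nonnegativity of (14) for all $k$ forces some factor $\theta+i\sigma$ to vanish, so $\theta$ is a multiple of $|\sigma|$.

By (14) and (3), every partition of $[N]$ with at least two blocks has $c$ times its $\mathrm{PD}(\sigma,\theta)$ probability, where $c=V_{2,2}(\theta+1)/(\theta+\sigma)$. Under $\mathrm{PD}(\sigma,\theta)$, the probability that $K_N=1$ is

$$\prod_{i=1}^{N-1}\Bigl(1-\frac{\theta+\sigma}{\theta+i}\Bigr),$$

which tends to zero. Therefore $c\le1$. The remaining mass $1-c$ can only lie on the one-block partition, and (iii) follows. $\square$

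PROOF OF PROPOSITION 4. Let $\alpha$ have block sizes $n_1,\dots,n_j$, and fix a family $\delta$ of $k$ new blocks. Proceed as for Proposition 1, but place the remaining labels only in the blocks indexed by $I$. After $t$ placements the available factors add up to $a_I+t$, so

$$\mathbb P(M_I,\Gamma=\delta\mid\Pi_n=\alpha)=\frac{V_{n+m,j+k}}{V_{n,j}}\,(a_I)_{m-s(\delta)}\,w(\delta).$$

Summing over $\delta$ by means of (12) gives the right-hand side of (11), which depends on $\alpha$ only through its block sizes. $\square$
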